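# Currents and charges driven by a localized laser pulse in a conductor: nonperturbative scaling laws and an exact sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conduction electrons excited by a laser pulse that is confined to a region of size $L$ are treated analytically, without assuming a weak field. For large $L$, both peaks of the current spectrum are obtained in closed form. The height of the ponderomotive peak is independent of $L$. The line at the laser frequency is emitted where the curvature of the field profile jumps. Its power falls as $L^{-4}$, and faster than any power for smooth profiles. For the whole Fermi sea we prove a sum rule and an explicit bound on the transferred charge, valid for every $L$ and every amplitude. The charge is exponentially small for analytic profiles. For the commonly used $\sin^2$ profile its leading term is cubic in the field and proportional to $L^{-6}$, with a coefficient that we determine.

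## I. Introduction

The charge that a few-cycle pulse moves through a solid depends on the optical waveform, and it can be read out by slow electronics. This was shown for dielectrics [1] and more recently for metal layers [2], and it is one of the foundations of petahertz electronics [3].

Magashegyi, Szabó and Földi [4] studied a minimal model for a conductor, in which a plane wave in a parabolic band is excited by a spatially localized pulse. Their simulations showed a slow, double-peaked signal, attributed to the ponderomotive potential, and a fast signal at the laser frequency. The slow signal dominated for wide interaction regions and slow electrons, and the authors proposed to use such currents for pulse detection. Later, the charge carried by a single excited plane wave was expressed through the wave function at the end of the pulse [5], which still had to be computed numerically. To our knowledge, neither the laws behind these trends nor the charge of the complete Fermi sea has been derived.

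Related problems are understood in particular limits. The ponderomotive phase and the photon sidebands of fast electrons are standard in the nonrecoil approximation [6], and recoil effects for slow electrons are under active study [7]. A voltage pulse transfers a charge proportional to its time integral if the dispersion is linearized [8] or the field varies slowly [9]. Pumped charges are also known for adiabatic driving [10] and to second order in the amplitude [11]. For the laser pulses considered here the voltage integral is zero, the driving is not adiabatic, and the second-order charge vanishes.

In the first part of this paper we derive the density wave and both spectral peaks, with error estimates and with recoil included. This turns the trends of Ref. [4] into quantitative laws, and it revises the explanation of the fast signal. In the second part we add up all occupied states. We show that the transferred charge is determined exactly by transitions that change the momentum by more than the Fermi momentum, and we calculate how much charge these transitions leave.

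Section II describes the model. The response of a single plane wave is derived in Subsecs. III A–C, and the charge of the Fermi sea in Subsecs. III D and E. Section IV contains the conclusions.

## II. Model

We set $\hbar=m=e=1$, omit spin, and consider independent electrons with
$$H(t)=\tfrac12\,[p-A(x,t)]^2+\Phi(x,t)=H_0+V(t),\qquad H_0=\tfrac12p^2, \tag{1}$$
where $p=-i\partial$ and $\partial=\partial/\partial x$. The potentials vanish for $t\notin[0,\tau]$. The full and free propagators are $U$ and $U_0$. A laser pulse corresponds to $\Phi=0$ and
$$A(x,t)=\alpha(t)\,a_L(x),\qquad a_L(x)=a(x/L). \tag{2}$$
The waveform $\alpha$ is any real, continuously differentiable function supported in $[0,\tau]$ with $\int\alpha\,dt=0$.

Two classes of real profiles will be used. A *smooth* profile is a Schwartz function, for example a Gaussian. A profile *with edges* is continuously differentiable on the real line, vanishes outside $[0,1]$, and is infinitely differentiable on $[0,1]$. Its curvatures at the end points are $c_0=a''(0^+)$ and $c_1=a''(1^-)$. The standard example is
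$$a(y)=\sin^2\pi y,\qquad \alpha(t)=A_0\sin^2(\pi t/\tau)\sin(\omega_0t+\varphi), \tag{3}$$
with an integer number of cycles $\omega_0\tau/2\pi\ge2$. Here $c_0=c_1=2\pi^2$, and the carrier-envelope phase $\varphi=0$ gives the pulse of Ref. [4].

For an initial plane wave we write $\Psi=e^{ikx-i\omega(k)t}u(x,t)$ with $\omega(k)=k^2/2$, so that $u=1$ for $t\le0$. After the pulse, the density and the current are
$$\rho=|u|^2,\qquad j=k\rho+j_u,\qquad j_u=\mathrm{Im}(u^*\partial u). \tag{4}$$
The detector is at $x=\xi L$ with $\xi>1$; Ref. [4] has $\xi=2$. The spectrum of a finite record is
$$\tilde j(\omega)=\int dt\;w(t/L)\,e^{i\omega t}\,[\,j(\xi L,t)-k\,], \tag{5}$$
where the real window $w$ is smooth and compactly supported in $(0,\infty)$.

Our main tool is a partial change of gauge. For a real function $\eta(x)$, extracting the factor $e^{i\alpha\eta}$ from $\Psi$ turns the laser Hamiltonian into
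$$\tfrac12(p-\alpha b)^2+\dot\alpha\,\eta,\qquad b=a_L-\partial\eta . \tag{6}$$
The wave function before and after the pulse is unaffected. If $\partial\eta=a_L$, the perturbation is a bounded potential with three bounded derivatives. The propagator therefore exists, is unitary, and preserves the Sobolev space $H^3$. The same then holds in the gauges with smooth $b$ used below.

Fourier transforms are $\hat f(q)=\int f e^{-iqx}dx$ and $\tilde\alpha(\omega)=\int\alpha e^{i\omega t}dt$. We use the scaled variables $y=x/L$ and $s=t/L$, and
$$\Theta=\tfrac12\int\alpha^2dt,\qquad \theta(y)=-\Theta\,a^2(y),\qquad \Omega=kq+\tfrac12q^2 . \tag{7}$$
Thus $\theta$ is the ponderomotive phase, and $\Omega$ is the energy gained in the transition $k\to k'=k+q$.

The symbol $\|\cdot\|$ is the $L^2$ norm or the operator norm, and $O_2(L^{-n})$ is a function whose $L^2$ norm is $O(L^{-n})$. The sign $\lesssim$ means $\le$ up to a constant independent of $L$. In the limit $L\to\infty$, the waveform, the profile and the wave numbers are fixed. In particular, $\Theta$ need not be small.

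## III. Results

### A. The wave function left behind by the pulse

Consider a profile with edges and fix $s_0>0$. We show that for $\tau\le t\le s_0L$, uniformly for bounded $k$,
$$u=e^{i\theta(y-ks)}+r,\qquad \|r\|\lesssim L^{-1/2},\quad\|\partial r\|\lesssim L^{-3/2},\quad\|\partial^2r\|\lesssim L^{-2}. \tag{8}$$
We also show that for fixed $k$ and $t\ge\tau$, in the norm of $L^2(dq)$,
$$q^3\,\hat u(q,t)\,e^{i\Omega t}=-L^{-2}\left(k+\tfrac q2\right)\tilde\alpha(\Omega)\left(c_0-c_1e^{-iqL}\right)+o(L^{-2}). \tag{9}$$

Let $\zeta$ be smooth, equal to 1 on $[-1,1]$, and supported in $(-2,2)$. In Eq. (6) we choose
$$\eta(x)=\sum_{n=0,1}\zeta(x-nL)\int_{nL}^{x}a_L(x')\,dx' . \tag{10}$$
Then $b$ vanishes near both end points, so it is smooth. We call $[0,2]$ and $[L-2,L]$ the edge zones, and the rest of $[0,L]$ the bulk. Since $a$ vanishes quadratically at its ends, for every $n\ge0$
$$|\partial^nb|\lesssim L^{-n}\ \text{ in the bulk},\qquad|\partial^nb|\lesssim L^{-2}\ \text{ in the edge zones}. \tag{11}$$
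The function $\eta$ is supported in the edge zones, and $|\partial^n\eta|\lesssim L^{-2}$ for $n\le3$.

With $B=\alpha b$, the Schrödinger equation becomes $i\partial_tu=(h+v)u$, where
$$h=kp+\tfrac12p^2,\qquad v=-Bp+\tfrac12B^2+f,\qquad f=-kB+\tfrac i2\partial B+\dot\alpha\eta . \tag{12}$$
Let $G$ and $G_0$ be the unitary propagators of $h+v$ and $h$. Put $u_0=\exp[i\int_0^t(kB-B^2/2)dt']$ and $d=u-u_0$. Then $d(0)=0$ and
$$i\partial_td=(h+v)d+f_0,\qquad f_0=\left(h-Bp+\tfrac i2\partial B+\dot\alpha\eta\right)u_0 .$$
The derivatives of $u_0$ also obey the bounds (11). Hence $\|\partial^nf_0\|$ is of order $L^{-1/2}$, $L^{-3/2}$, $L^{-2}$ and $L^{-2}$ for $n=0,1,2,3$.

Write $D_n=\|\partial^nd\|$. Unitarity gives $D_n(t)\le\int_0^t(\|[\partial^n,v]d\|+\|\partial^nf_0\|)dt'$, and the Leibniz rule gives
$$\|[\partial^n,v]d\|\lesssim L^{-1}(D_n+D_{n-1})+L^{-2}\sum_{l\le n-2}D_l,\qquad n=1,2,3. \tag{13}$$
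Applying Gronwall's inequality for successive $n$, we find on $[0,\tau]$
$$D_0\lesssim L^{-1/2},\qquad D_1\lesssim L^{-3/2},\qquad D_2,\,D_3\lesssim L^{-2}. \tag{14}$$

At $t=\tau$ we have $u_0=e^{-i\Theta b^2}$. This function and its first two derivatives differ from those of $e^{i\theta(x/L)}$ only in the edge zones, and only by $O(L^{-4})$. Since $a^2$ vanishes to fourth order at the ends, $\|\partial^ne^{i\theta(x/L)}\|\lesssim L^{1/2-n}$ for $1\le n\le4$. A translation by $k\tau$ therefore changes $\partial^ne^{i\theta}$ by $O_2(L^{-1/2-n})$ for $n\le2$. The dispersive factor $e^{-ip^2(t-\tau)/2}$ changes it by at most $\frac t2\|\partial^{n+2}e^{i\theta}\|\lesssim L^{-1/2-n}$. The $D_n$ are conserved in free motion, so Eq. (8) follows.

To obtain Eq. (9), note that $[\partial^3,v]d=O_2(L^{-5/2})$ by Eqs. (13) and (14). In the bulk, both $[\partial^3,v]u_0$ and $\partial^3f$ are $O(L^{-3})$ pointwise. In the edge zones they differ by $O(L^{-4})$. Therefore
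$$i\partial_t\,\partial^3u=(h+v)\,\partial^3u+\partial^3f+O_2(L^{-5/2}). \tag{15}$$
Taylor expansion at the end points gives $\partial^3f=L^{-2}\sum_nF_n(x-nL,t)+O_2(L^{-5/2})$, where $F_0$ and $F_1$ are bounded, compactly supported and independent of $L$.

The coefficients of $v$ are $\lesssim L^{-2}[1+(x-nL)^2]$ for either $n$. Duhamel's formula thus gives $\|(G-G_0)F(\cdot-nL)\|\lesssim L^{-2}$ for any Schwartz function $F$. By density and unitarity, this norm tends to zero for every $F\in L^2$. Using dominated convergence in time, we may replace $G$ by $G_0$ in the solution of Eq. (15), with an error $o(L^{-2})$.

The Fourier transform of the solution of $i\partial_tu_1=hu_1+f$ with $u_1(0)=0$ is, after the pulse,
$$\hat u_1=-ie^{-i\Omega t}\int\hat f(q,t')\,e^{i\Omega t'}dt'=i\left(k+\tfrac q2\right)\tilde\alpha(\Omega)\,\hat a_L(q)\,e^{-i\Omega t}.$$
The terms containing $\hat\eta$ have cancelled after an integration by parts. The factor $(k+q/2)\tilde\alpha(\Omega)$ is bounded and square integrable, because $|\tilde\alpha(\Omega)|\lesssim(1+|\Omega|)^{-1}$. Inserting $\partial^3a_L=L^{-2}[c_0\delta(x)-c_1\delta(x-L)]+O_2(L^{-5/2})$ proves Eq. (9).

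For a smooth profile we take $\eta=0$. There are no edge terms, and the $l$th derivatives of the coefficients of $v$ are $O(L^{-l})$ for every $l$. The same induction gives $D_n\lesssim L^{-1/2-n}$ for all $n$. Hence Eq. (8) holds again, and $\|\partial^nu\|\lesssim L^{1/2-n}$ for all $n\ge1$.

### B. The ponderomotive signal

For both classes of profiles, for $\tau\le t\le s_0L$, and uniformly for bounded $k$,
$$\rho=1-\frac sL\,\theta''(y-ks)+O_2(L^{-1}),\qquad j=k+\frac1L\left[\theta'-ks\,\theta''\right](y-ks)+O_2(L^{-1}). \tag{16}$$
The explicit corrections have norms of order $L^{-1/2}$, so they dominate the remainders.

During the pulse, the continuity equation reads
$$\partial_t\rho=\partial B-\partial\left[(k-B)(\rho-1)+j_u\right].$$
Since $\rho-1=2\,\mathrm{Re}(u_0^*d)+|d|^2$, Eq. (14) shows that the last term is $O_2(L^{-3/2})$. The first term integrates to zero over the pulse, so $\rho(\tau)=1+O_2(L^{-3/2})$. After the pulse, Eq. (8) and the inequality $\sup|r|^2\le\|r\|\,\|\partial r\|$ give
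$$j_u=L^{-1}\theta'+O_2(L^{-3/2}),\qquad\partial j_u=\mathrm{Im}(u^*\partial^2u)=L^{-2}\theta''+O_2(L^{-2}).$$
Integrating $(\partial_t+k\partial)\rho=-\partial j_u$ along the characteristics proves Eq. (16).

To evaluate the current at the single point $\xi L$, we use another consequence of the continuity equation,
$$j(\xi L,t)=\int_\xi^{\xi+1}j\,dy+\partial_s\int_\xi^{\xi+1}(\xi+1-y)\,\rho\,dy .$$
The explicit terms of Eq. (16) satisfy this identity by themselves. The remainders contribute $O(L^{-3/2})$ to each integral. For bounded $\omega L$, after an integration by parts in $s$, they contribute $O(L^{-1/2})$ to Eq. (5).

Now take $k>0$, a profile with edges, and a window equal to 1 for $(\xi-1)/k\le s\le\xi/k$. Integrating the $\theta''$ term by parts, we obtain
$$\tilde j(\omega)=\frac1k\,\mathcal F\!\left(\frac{\omega L}k\right)+O(L^{-1/2}),\qquad\mathcal F(z)=-iz\int_0^1(\xi-y)\,\theta'(y)\,e^{iz(\xi-y)}dy . \tag{17}$$

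The low-frequency peak of $|\tilde j|^2$ thus has a height proportional to $\Theta^2/\omega(k)$ and a width proportional to $k/L$. Slow electrons give a higher peak, while fast electrons and narrow regions give a broader one, as observed in Ref. [4]. The density wave is the familiar bunching that follows a velocity modulation. For the profile (3), with $y'=y-ks\in[0,1]$, its leading term is
$$\rho-1\simeq\frac{4\pi^2\Theta\,t}{L^2}\,\sin^2\pi y'\,\left(3-4\sin^2\pi y'\right). \tag{18}$$
This is the double peak seen in the simulations. The height of each maximum is $9/16$ of the depth of the central minimum.

Equation (16) can also be summed over a Fermi sea $|k|<k_F$, because its bracket equals $\partial_k[k\theta'(y-ks)]$:
$$\int_{-k_F}^{k_F}\frac{dk}{2\pi}\,j=\frac{k_F}{2\pi L}\left[\theta'(y-k_Fs)+\theta'(y+k_Fs)\right]+O_2(L^{-1}). \tag{19}$$
The right-moving term is the time derivative of $\Theta a^2(y-k_Fs)/2\pi$. A charge that traces the fluence profile passes the detector and then flows back.

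### C. Oscillations at the laser frequency

Let $k>0$ and $k_\omega=\sqrt{k^2+2\omega}$. Define
$$g(\omega)=-\frac{(k+k_\omega)^5}{32\,\omega^3k_\omega}\,\tilde\alpha(\omega),\qquad C(\omega)=g(\omega)\sum_{n=0,1}(-1)^nc_n\,W\!\left(\frac{\xi-n}{k_\omega}\right)e^{i(k_\omega-k)(\xi-n)L}, \tag{20}$$
where $W(s)=w(s)e^{-i\theta(\xi-ks)}$. For $\omega<-\omega(k)$ we set $g=C=0$.

Let $I\subset(0,\infty)$ be a compact frequency band that does not contain $\omega(k)$. For a profile with edges we show that, in the norm of $L^2(I)$,
$$\tilde j(\omega)=L^{-2}\left[C(\omega)+C^*(-\omega)\right]+o(L^{-2}). \tag{21}$$
If $w=1$ at all arguments that occur here, the power in the band is
$$\int_I|\tilde j|^2d\omega=\frac{c_0^2+c_1^2}{L^4}\int_I\left(|g(\omega)|^2+|g(-\omega)|^2\right)d\omega+o(L^{-4}). \tag{22}$$
For a smooth profile, this power decreases faster than any power of $1/L$.

Choose $\delta>0$ with $2k\delta+\delta^2<\min I$. Split $u=u_<+u_>$ into its Fourier components with $|q|\le\delta$ and $|q|>\delta$. The current of $u_<$ alone is a superposition of frequencies of modulus at most $2k\delta+\delta^2$. Its total weight is bounded, because $\int|\widehat{u-1}|\,dq\lesssim(\|u-1\|\,\|\partial u\|)^{1/2}\lesssim1$. Since $w$ is smooth, its contribution on $I$ is smaller than any power of $1/L$. For a smooth profile, $u_>$ and $\partial u_>$ are equally small by Subsec. III A, which proves the last statement.

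For a profile with edges, Eq. (9) gives $u_>,\,\partial u_>=O(L^{-2})$ pointwise. Equation (8) then gives $u_<=e^{i\theta}+O(L^{-1})$ and $\partial u_<=O(L^{-1})$. The rest of the current is therefore
$$2\,\mathrm{Re}\left[e^{-i\theta}\left(k+\tfrac p2\right)u_>\right]+O(L^{-3}).$$
The record has length $O(L)$, so by Parseval's theorem the remainder contributes $O(L^{-5/2})$ in $L^2(d\omega)$. The main term has the transform $C_L(\omega)+C_L^*(-\omega)$, with
$$C_L(\omega)=\int_{|q|>\delta}\frac{dq}{2\pi}\left(k+\tfrac q2\right)\left[\hat u\,e^{i\Omega t}\right]e^{iq\xi L}\,L\,\tilde W\big(L(\omega-\Omega)\big). \tag{23}$$

We have $|\tilde W(\nu)|\lesssim(1+|\nu|)^{-4}$. Values of $\Omega$ outside a small fixed neighborhood of $\pm I$ thus contribute $O(L^{-3})$. Inside it, $\Omega$ is a regular integration variable on each of the branches $k+q=\pm k_\Omega$. Convolution with $L\tilde W(L\,\cdot)$ is bounded on $L^2$ uniformly in $L$, so the remainder in Eq. (9) stays $o(L^{-2})$.

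In the explicit terms we substitute $\Omega=\omega-\nu/L$ and factor out the phase $e^{iq(\xi-n)L}$ taken at $\nu=0$. By dominated convergence, uniformly in $\omega$, the remaining integral over $\nu$ becomes $W(\pm(\xi-n)/k_\omega)$. The left-moving branch drops out because $W$ vanishes for negative arguments. With $k_\omega-k=2\omega/(k+k_\omega)$, the other branch gives Eq. (21).

In $|\tilde j|^2$, the phase of each cross term is $L$ times a function of $\omega$ with at most one stationary point. These terms integrate to zero in the limit, which proves Eq. (22).

Since the window is arbitrary, Eq. (20) also gives the arrival times of the fast signal, $t=(\xi-n)L/k_{\pm\omega}$. The signal is emitted at $x=0$ and $x=L$, and it travels with the velocity of an electron that has absorbed or emitted one photon. For $\omega(k)\gg\omega_0$, it arrives at the beginning and at the end of the slow signal. Reference [4] observed this ordering and connected it with the places of largest field gradient. For large $L$, however, the sources are the jumps of the curvature, where the gradient is zero.

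Equations (17) and (22) show that the ratio of the fast to the slow spectral density scales as $L^{-4}$. For $\omega>0$ the function $|g|$ increases with $k$, so the absorption sideband is stronger for faster electrons. The emission sideband has a threshold: $|g(-\omega)|^2$ grows like $|\tilde\alpha(\omega)|^2/[\omega(k)-\omega]$ as $\omega$ approaches $\omega(k)$ from below. The frequency $\omega(k)$, which was practically absent from the spectra of Ref. [4], therefore does appear when it lies within the bandwidth of the pulse.

### D. The charge transferred by the Fermi sea

The product form (2) is not needed in this subsection, and gate pulses $\Phi$ are allowed. We assume only that $(1+x^2)A$ and $(1+x^2)\Phi$ are continuously differentiable functions of $t$ with values in $H^2$, and that they vanish outside $[0,\tau]$. Initially all states with $|k|<k_F$ are occupied.

Let $S=e^{iH_0\tau}U(\tau,0)$, and let $\mathbb 1(\cdot)$ denote a spectral projector. The total charge that passes any fixed point obeys the sum rule
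$$Q=R_+-R_-,\qquad R_\pm=\big\|\,\mathbb 1(\pm p<0)\;S\;\mathbb 1(\pm p>k_F)\,\big\|^2_{\rm HS}. \tag{24}$$
Here $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm. In words, $R_\pm$ is the total probability of reversing the direction of motion, summed over the initially *empty* states that move to the right or to the left.

For any $\lambda>0$, put $\gamma(q)=e^{\lambda\min(|q|,k_F)}-1$ and
$$\bar v(q,t)=\frac1{2\pi}\left[\left(k_F+\tfrac12|q|\right)|\hat A|+\left|\tfrac12\widehat{A^2}+\hat\Phi\right|\right],$$
$$\Gamma=\int dt\int dq\;\bar v\gamma,\qquad M=\int dt\left[\int dq\,(k_F+|q|)\,\bar v^2\gamma^2\right]^{1/2}. \tag{25}$$
Then, for fields of any strength and any spatial extent,
$$|Q|\le\frac{M^2e^{2\Gamma}}{\left(e^{\lambda k_F}-1\right)^2}. \tag{26}$$

We first express $Q$ as a trace. Let $P_1,\dots,P_4$ project on the momentum intervals $(-\infty,-k_F)$, $(-k_F,0)$, $(0,k_F)$ and $(k_F,\infty)$, and let $P_F=P_2+P_3$. An operator $f_1(x)f_2(p)$ is of trace class if $(1+|x|)f_1$ and $(1+|p|)f_2$ are square integrable [12]. Hence $VP_F$ is of trace class. By Duhamel's formula, so are $(U-U_0)P_F$ and the excess density matrix $UP_FU^\dagger-P_F$.

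By charge conservation, the charge that has passed a point $x_d$ is the trace of this matrix multiplied by $\mathbb 1(x>x_d)$. In free motion, $\mathbb 1(x+pt>x_d)$ converges strongly to $\mathbb 1(p>0)$. Thus, with $N_{ij}=\|P_iSP_j\|_{\rm HS}^2$,
$$Q=\mathrm{Tr}\left[(P_3+P_4)(SP_FS^\dagger-P_F)\right]=N_{42}+N_{43}-N_{31}-N_{34}. \tag{27}$$

The terms $N_{43}$ and $N_{34}$ describe forward scattering across the Fermi level, and they are not small. We eliminate them by the index argument known from Refs. [13, 14]. The perturbation has the momentum kernel
$$V(k',k)=\frac1{2\pi}\left[-\tfrac12(k+k')\hat A(q)+\tfrac12\widehat{A^2}(q)+\hat\Phi(q)\right]. \tag{28}$$
If $k$ and $k'$ lie on opposite sides of $k_F$, then $|k+k'|\le2k_F+|q|$, and at fixed $q$ such pairs fill an interval of length $|q|$. Consequently $[P_4,V]$ is Hilbert–Schmidt. For a function $\mu(p)$ we have
$$[\mu,U(t,0)]=-i\int_0^tU(t,t')\,[\mu,V(t')]\,U(t',0)\,dt' , \tag{29}$$
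so $[P_4,U(t,0)]$ is Hilbert–Schmidt as well, and continuous in $t$ in that norm.

Consider $\bar U=P_4U(t,0)P_4$ on the range of $P_4$. The operators $\bar U^\dagger\bar U$ and $\bar U\bar U^\dagger$ have the same nonzero eigenvalues, with multiplicities. Therefore
$$\|(1-P_4)UP_4\|^2_{\rm HS}-\|P_4U(1-P_4)\|^2_{\rm HS}=\mathrm{Tr}(1-\bar U^\dagger\bar U)-\mathrm{Tr}(1-\bar U\bar U^\dagger)$$
equals the integer $\dim\ker\bar U-\dim\ker\bar U^\dagger$. It is continuous in $t$ and zero at $t=0$, so it is always zero:
$$N_{14}+N_{24}+N_{34}=N_{41}+N_{42}+N_{43}. \tag{30}$$
Substitution into Eq. (27) gives $Q=N_{14}+N_{24}-N_{31}-N_{41}$, which is Eq. (24).

For the bound we use an exponential weight, in the spirit of Combes and Thomas [15], but in momentum space. Let $\mu(p)=e^{\lambda(k_F-p)}-1$ on $[0,k_F]$, continued by constants on both sides. Then
$$|\mu(k')-\mu(k)|\le\gamma(q)\,[1+\mu(k)].$$
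The left side vanishes unless $(k+k')/2$ lies in $[-|q|/2,\,k_F+|q|/2]$, and there $|V(k',k)|\le\bar v$. Hence $[\mu,V]=\Lambda\,(1+\mu)$, with
$$\|\Lambda\|\le\int\bar v\gamma\,dq,\qquad\|\Lambda\|^2_{\rm HS}\le\int(k_F+|q|)\,\bar v^2\gamma^2dq .$$
The first estimate is Young's convolution inequality.

Since $\mu P_4=0$, Eq. (29) shows that $\Xi(t)=\|\mu\,U(t,0)P_4\|_{\rm HS}$ obeys
$$\Xi(t)\le\int_0^t\left(\|\Lambda\|_{\rm HS}+\|\Lambda\|\,\Xi\right)dt'.$$
Gronwall's inequality gives $\Xi(\tau)\le Me^\Gamma$. As $\mu=e^{\lambda k_F}-1$ for $p<0$, the right side of Eq. (26) bounds $R_+$. By reflection it also bounds $R_-$. Both are nonnegative, so Eq. (26) follows.

As an application, take the pulse (2) with an analytic smooth profile, $|\hat a(q)|\lesssim e^{-\sigma_0|q|}$. Choosing $\lambda=\sigma L$ with $\sigma<\sigma_0$ gives $\Gamma\lesssim1$ and $M^2\lesssim L$, so that
$$|Q|\lesssim L\,e^{-2\sigma k_FL}. \tag{31}$$
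For a Gaussian focus this holds for every $\sigma$. The transient charge described by Eq. (19) is independent of $L$, yet it returns with exponential accuracy, whatever the amplitude.

### E. The residual charge for a profile with edges

For the pulse (2) with a profile with edges, we finally show that
$$Q=\frac{c_0^3+c_1^3}{L^6}\,K+o(L^{-6}). \tag{32}$$
The coefficient depends only on $k_F$ and on the waveform. With $q=k'-k$ and $\Omega=(k'^2-k^2)/2$, it is
$$K=\frac1{12\pi^2}\,\mathrm{Re}\int_{k_F}^\infty dk\int_{-\infty}^0dk'\;\frac{\Omega\,\tilde\alpha(-\Omega)}{q^4}\,T(k',k), \tag{33}$$
where
$$T=\int dt\,e^{i\Omega t}\dot\alpha(t)\int_0^\infty dt'\left[\dot\alpha(t+t')\,\Pi(t',k')+\dot\alpha(t-t')\,\Pi(t',-k)\right],$$
$$\Pi(t,l)=\frac{l^3t^3+3ilt^2}{q^4}+\frac{12t-12il^2t^2}{q^5}-\frac{60\,lt}{q^6}.$$
The integrand of Eq. (33) is $O(|q|^{-5})$ at infinity, so the integral converges absolutely. The derivation has three steps, after which we check that $K$ does not vanish.

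**Distance from the Born approximation.** Put $P_-=P_1+P_2$ and $Z=P_-SP_4$, so that $R_+=\|Z\|^2_{\rm HS}$. A smooth partition of unity in $y$ separates the two edges and gives $\hat a_L=\sum_ne^{-iqnL}\hat a_n$. Integration by parts shows that, for $|q|$ bounded away from zero,
$$\hat a_n=\frac{(-1)^n\,ic_n}{L^2q^3}+O(L^{-3}q^{-4}),\qquad|\partial_q^{\,l}\hat a_n|\lesssim L^{-2}|q|^{-3-l}. \tag{34}$$
The first Born approximation $Z_1$ is the same in all gauges (6). On the quadrant $k>k_F$, $k'<0$ its kernel is
$$Z_1=\frac{i\Omega\tilde\alpha(\Omega)\hat a_L(q)}{2\pi q}=\frac{\beta}{L^2}\sum_n(-1)^nc_ne^{-iqnL}+O(L^{-3}),\qquad\beta=-\frac{\Omega\tilde\alpha(\Omega)}{2\pi q^4}. \tag{35}$$
Here and in the rest of this step, errors are measured in the Hilbert–Schmidt norm. We claim that
$$\|Z-Z_1\|_{\rm HS}\lesssim L^{-4}\sqrt{\ln L}. \tag{36}$$

Let $\chi(q)$ be smooth and even, equal to 1 near $q=0$, and zero for $|q|>\delta=k_F/100$. We use the gauge with $\hat b=\chi\hat a_L$ and $\hat\eta=(1-\chi)\hat a_L/iq$, and write $\Phi=\dot\alpha\eta$. Let $U_b$ be the propagator of $\frac12(p-\alpha b)^2=H_0+V_b$.

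The kernel of $V_b$ vanishes for $|q|>2\delta$. Its function $\bar v$ satisfies $\int|q|\bar v\,dq\lesssim L^{-1}$ and $\int q^2\bar v^2dq\lesssim L^{-1}$. We repeat the weighted estimate of Subsec. III D on a subinterval $[c,c+k_F/5]$ of $[0,k_F]$, with $\lambda=(\ln L)/4\delta$. Then $\gamma\le\lambda|q|L^{1/2}$ on the support of the kernel, so $\Gamma\lesssim1$ and $M\lesssim\ln L$. Since $e^{\lambda k_F/5}=L^5$,
$$\|\mathbb 1(p<c)\,U_b(t,t')\,\mathbb 1(p>c+k_F/5)\|_{\rm HS}\lesssim L^{-5}\ln L. \tag{37}$$

Now expand, with time-ordered integrals,
$$U=U_b-i\int U_b\Phi U_b-\iint U\Phi U_b\Phi U_b .$$
The first term contributes negligibly to $Z$, by Eq. (37). For the last term we use $P_-YP_4=P_-[Y,P_4]P_4$ and the Leibniz rule. Equations (28), (29) and (34) give
$$\|\Phi\|,\ \|[\Phi,P_4]\|_{\rm HS}\lesssim L^{-2},\qquad\|[U,P_4]\|_{\rm HS},\ \|[U_b,P_4]\|_{\rm HS}\lesssim1,$$
so this term contributes $O(L^{-4})$.

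For the middle term, take smooth steps $\chi_\pm(p)$. The function $\chi_-$ falls from 1 to 0 on $[k_F/5,2k_F/5]$, and $\chi_+$ rises from 0 to 1 on $[3k_F/5,4k_F/5]$. By Eq. (37) we may replace $\Phi$ by $\chi_-\Phi\chi_+=\Phi_0+\Phi_1$, with one term for each edge. Apart from the translation factor $e^{-iqnL}$, the kernel of $\Phi_n$ and its derivatives are $\lesssim L^{-2}(1+|k|+|k'|)^{-4}$. We cut it off smoothly at momenta of order $L$, which costs $O(L^{-5})$.

The function $b$ is the convolution of $a_L$ with a fixed Schwartz function. It is therefore bounded, and $|b|+|\partial b|\lesssim L^{-2}[1+(x-nL)^2]$. Using $U_0^\dagger xU_0=x+pt$, we get
$$\|V_bU_0\Phi_n\|^2_{\rm HS}\lesssim L^{-8}\iint_{|k|,|k'|\lesssim L}\frac{dk\,dk'}{(1+|k|+|k'|)^2}\lesssim L^{-8}\ln L,$$
and the same holds for $\Phi_n^\dagger$. By Duhamel's formula, both factors $U_b$ can be replaced by $U_0$ within the error (36). Removing the cutoff again leaves exactly $Z_1$, which proves the claim.

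**The interference term.** In terms of the Hilbert–Schmidt scalar product,
$$R_+=\|Z_1\|^2_{\rm HS}+2\,\mathrm{Re}\,\langle Z_1,Z-Z_1\rangle+O(L^{-8}\ln L).$$
In the left entry of the scalar product we insert Eq. (35) and replace $\beta$ by a smoothly truncated kernel $\beta_\epsilon$. The truncation removes momenta beyond $1/\epsilon$, and strips of width $\epsilon$ along the boundary of the quadrant. Then $\|\beta-\beta_\epsilon\|_{\rm HS}\lesssim\epsilon^{1/2}$, and each Schwartz seminorm of $\beta_\epsilon$ is bounded by a power of $1/\epsilon$. By Eq. (36), the error in $R_+$ is $\lesssim(\epsilon^{1/2}+L^{-1})L^{-6}\sqrt{\ln L}$.

For the term belonging to edge $n$, we measure $x$ from that edge. We use the gauge in which $\partial\eta=a_L$ and $\eta(0)=0$. With $x_\pm=\max(\pm x,0)$, on the whole line
$$|\partial^l\eta|\lesssim L^{-2}|x|^{3-l}\quad(l\le3),\qquad\eta=\pm\frac{c_n\,x_\pm^3}{6L^2}+O(L^{-3}x^4).$$
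The upper sign belongs to $n=0$ and the lower sign to $n=1$.

The remainder of the second-order Born expansion can be written as $i\iiint U_0\Phi U\Phi U_0\Phi U_0$. For a Schwartz function $\phi$ we have $\|\Phi U_0\phi\|\lesssim L^{-2}$. We also have $\|\Phi U_0\Phi U_0\phi\|\lesssim L^{-4}$, because $(x+pt)^3$ differentiates $\eta$ at most three times. The matrix elements of the remainder between Schwartz functions are therefore $O(L^{-6})$.

In the same sense, the second-order term equals $c_n^2L^{-4}S_\pm+O(L^{-5})$, where
$$S_\pm=-\iint_{t_1>t_2}\dot\alpha(t_1)\dot\alpha(t_2)\,Y_\pm(t_1)Y_\pm(t_2)\,dt_1dt_2,\qquad Y_\pm(t)=\tfrac16(x+pt)_\pm^3 .$$
These errors involve finitely many seminorms. Expanding $\beta_\epsilon$ in products of Hermite functions, we see that they contribute $O(\epsilon^{-n_0}L^{-7})$ to $R_+$, for some fixed $n_0$. The choice $\epsilon=L^{-1/(2n_0)}$ makes all errors $o(L^{-6})$:
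$$R_+=\|Z_1\|_{\rm HS}^2+2L^{-6}\,\mathrm{Re}\,\langle\beta_\epsilon,\;c_0^3S_+-c_1^3S_-\rangle+o(L^{-6}). \tag{38}$$

**Subtraction of the two directions.** The quantity $R_-$ equals $R_+$ for the mirrored profile $-a(1-y)$. This profile has the same $|\hat a_L|$, hence the same $\|Z_1\|_{\rm HS}$, and its curvatures are $(-c_1,-c_0)$. The terms of order $L^{-4}$ cancel exactly, and
$$Q=2L^{-6}(c_0^3+c_1^3)\,\mathrm{Re}\,\langle\beta_\epsilon,S_+-S_-\rangle+o(L^{-6}).$$
Since $x_+^3-x_-^3=x^3$, the difference $S_+-S_-$ contains only
$$\tfrac16(x+pt_1)^3\,Y_+(t_2)+\tfrac16\,Y_-(t_1)\,(x+pt_2)^3 .$$

For $q\ne0$, both $Y_\pm(t)$ have the kernel $e^{i\Omega t}/2\pi q^4$. Put $t'=t_1-t_2$. Once the exponential is moved to the left, the two polynomial factors act on $q^{-4}$ as $(i\partial_{k'}+k't')^3$ and $(-i\partial_k-kt')^3$. The results are $\Pi(t',k')+120i/q^7$ and $\Pi(t',-k)+120i/q^7$. The $q^{-7}$ terms cancel, because $\int_0^\infty[\dot\alpha(t+t')+\dot\alpha(t-t')]dt'=0$.

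Thus $S_+-S_-$ has the kernel $-T/12\pi$ on the quadrant. Dominated convergence allows $\epsilon\to0$, and Eqs. (32) and (33) follow.

**The coefficient is nonzero.** Take the waveform (3) with $\varphi=\pi/2$, and move the time origin to $\tau/2$, which leaves $K$ unchanged. Then $\alpha$ is even and $\tilde\alpha=-m_2\Omega^2/2+O(\Omega^4)$, where
$$m_2=\int t^2\alpha\,dt=A_0\tau\left[\frac1{\omega_0^2}-\frac1{2(\omega_0+2\pi/\tau)^2}-\frac1{2(\omega_0-2\pi/\tau)^2}\right].$$
This is nonzero by the strict convexity of $\omega^{-2}$.

Integration by parts gives $\int dt\,\dot\alpha(t)\int_0^\infty t'\dot\alpha(t\pm t')dt'=-2\Theta$. On the quadrant $|k|,|k'|\le|q|$, so $T=72\,\Theta q^{-5}+O(|q|^{-3})$ for small $q$. The integrand of Eq. (33) is therefore $-36\,m_2\Theta\,\Omega^3q^{-9}$, plus a function that is integrable over all $k>0$, $k'<0$. Since $\iint\Omega^3q^{-9}dk\,dk'=1/(80k_F)$,
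$$K=-\frac{3\,m_2\Theta}{80\pi^2k_F}+O(1),\qquad k_F\to0. \tag{39}$$

The $k'$ integral in Eq. (33) converges locally uniformly for complex $k$ near the positive axis, so $K$ is real analytic in $k_F>0$. For this waveform it can therefore vanish only at isolated values of $k_F$. The exponent in Eq. (32) is optimal.

For the profile (3), the result is $Q=16\pi^6K/L^6+o(L^{-6})$. As $K$ is a cubic form in $\alpha$, the leading charge is proportional to $A_0^3$ even when the ponderomotive phase is large. It contains only the first and third harmonics of the carrier-envelope phase.

## IV. Summary

The two mechanisms identified numerically in Ref. [4] have been described in closed form, for arbitrary amplitude and a general waveform. The ponderomotive peak has a height proportional to $\Theta^2/\omega(k)$ and a width proportional to $k/L$. The line at the laser frequency comes from jumps in the curvature of the profile, and its power falls as $L^{-4}$. These formulas and the $L^{-6}$ law are asymptotic in $L$ at fixed pulse parameters, and we have not assessed their accuracy at particular finite sizes. The sum rule (24) and the bound (26) hold at every size.

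For a Fermi sea, the net charge is determined by transitions with a momentum transfer above $k_F$. It is exponentially small for an analytic focus and of order $L^{-6}$ for a profile with edges. These statements concern independent electrons at zero temperature in a clean parabolic band. A charge-integrating pulse detector must therefore rely on field structure at the scale of the Fermi wavelength, or on physics outside this model, such as interfaces, scattering or a more realistic band structure.
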